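\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QN}{q\mathcal{N}^{(1)}_M(B)}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Characterization\\ of the Relative Weak Asymptotic\\ Homomorphism Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Gao and Smith showed that the relative weak asymptotic homomorphism property holds for finite von Neumann algebras $B\subseteq N\subseteq M$ exactly when every one sided quasi-normalizer of $B$ in $M$ belongs to $N$. We give a short proof of this theorem in full generality, using only bounded operators. The main observation is that, for any average of operators $ye_By^*$ with $y$ in the unit ball of $M$, the spectral projections away from zero are finite sums $\sum x_ie_Bx_i^*$ with $x_i\in M$. This gives one implication, together with an explicit bound on the number of elements $x_i$. The other follows in a few lines from the open mapping theorem.
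\end{abstract}

\section{Introduction}

Let $B\subseteq N\subseteq M$ be von Neumann algebras with a common unit, let $\tau$ be a faithful normal tracial state on $M$, and write $\E_B$ and $\E_N$ for the trace preserving conditional expectations. The triple has the \emph{relative weak asymptotic homomorphism property} when some net $\{u_\lambda\}$ of unitaries of $B$ satisfies
\begin{equation}\label{eq:def}
\lim_\lambda\|\E_B(xu_\lambda y)-\E_B(\E_N(x)u_\lambda\E_N(y))\|_2=0,\qquad x,y\in M.
\end{equation}
The case $N=B$ arose in the work of Robertson, Sinclair and Smith on singular masas \cite{RSS}, and Chifan \cite{Ch} introduced the relative form to study normalizing algebras. An element $x\in M$ is a \emph{one sided quasi-normalizer} of $B$ if $Bx\subseteq\sum_{i=1}^nx_iB$ for some $x_1,\ldots,x_n\in M$. The sum here is algebraic, with no closure taken. Writing $\QN$ for the set of these elements, Fang, Gao and Smith \cite[Theorem 3.1]{FGS} proved that the property holds if and only if $\QN\subseteq N$. Our purpose is to give a simpler proof of their theorem.

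The harder task is to produce a one sided quasi-normalizer outside $N$ when no net satisfies \eqref{eq:def}. An averaging argument of Popa \cite[Corollary 2.3]{Po}, with roots in Christensen's work \cite{Chr}, yields a nonzero $B$-bimodule of finite right dimension orthogonal to $N$. A general bimodule of this kind presents two difficulties: it need not be finitely generated, and its generators are only known to lie in $L^2(M)$. In \cite{FGS} the first is met by a central cut down due to Vaes \cite[Lemma A.1]{Va}. The second is met by taking an orthonormal basis of unbounded operators, applying the $L^1$-extension of the pull down map of \cite{PP}, and cutting down again by projections in $B'\cap M$. That bimodule lemma is also used in the later paper \cite{BCCMSW}. One can instead start from the bimodule form of Popa's intertwining theorem (see \cite{KV}) and take the polar decomposition of an intertwining vector, but this again passes through a finitely generated submodule and unbounded operators. Jolissaint \cite{Jo} found an elementary proof for triples of group von Neumann algebras.

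We show that neither difficulty occurs for the bimodule that the averaging actually produces. Two evident properties of the operators $ye_By^*$ survive the passage to the closed convex hull (Lemma \ref{lem:hull}). The first gives finite generation, by one use of the comparison theorem for projections, and the second places the generators in $M$ (Lemma \ref{lem:spectral}). No further cut down is needed, and neither are affiliated operators, the pull down map or the structure theory of modules. For the converse, the open mapping theorem replaces the second passage through the basic construction and the approximation lemma used in \cite{FGS}.

Several of the ideas have precedents. Lemma \ref{lem:average} is the argument of Popa as adapted by Chifan \cite[Lemma 2.5]{Ch}, and we include its proof. The comparison step is a uniform variant of Vaes's lemma. Houdayer and Isono \cite[Theorem 4.3]{HI} also carry a boundedness condition through the averaging, in their case on an operator valued weight, and Lemma \ref{lem:hull}(b) is an elementary counterpart of this. The model for Lemma \ref{lem:spectral} is classical: for a bounded Hermitian kernel on a probability space, each nonzero eigenvalue has a finite dimensional eigenspace of bounded functions. Relative versions of this spectral argument occur in ergodic theory \cite{Fu,JS}. Finally, the use of mixing estimates to control quasi-normalizers goes back to \cite[Section 3]{Po}, and the passage from a finite sum $\sum x_ie_Bx_i^*$ to a one sided quasi-normalizer is as in \cite{FGS}.

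Section 2 lists the textbook facts that we use, and Section 3 contains the whole proof. Section 4 records two by-products.

\section{Preliminaries}

We keep the notation of the introduction, and make no assumption of separability or factoriality. The unitary group of $B$ is $\U(B)$, and $(M)_1$ is the closed unit ball of $M$. We let $M$ act on $L^2(M,\tau)$, with cyclic and separating trace vector $\xi$. The projections $e_B$ and $e_N$ are given by $e_Bx\xi=\E_B(x)\xi$ and $e_Nx\xi=\E_N(x)\xi$. The word ``weak'' refers to the weak operator topology on this Hilbert space.

Let $M_1=\langle M,e_B\rangle$ be the basic construction, the von Neumann algebra generated by $M$ and $e_B$. We need two standard facts about it \cite[Chapter 4]{SS}. First,
\begin{equation}\label{eq:corner}
e_BM_1e_B=Be_B,\qquad\text{and}\qquad \|be_B\|=\|b\|\quad\text{for } b\in B.
\end{equation}
Second, $M_1$ has a faithful normal semifinite trace $\Tr$ with $\Tr(e_B)=1$, which on positive operators has the form $\Tr(t)=\sum_j\langle t\xi_j,\xi_j\rangle$ for a family of vectors $\xi_j\in L^2(M,\tau)$. Consequently, for a central projection $z\in M_1$, the functions
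\[
t\mapsto\Tr(zt)=\sum_j\langle tz\xi_j,z\xi_j\rangle,\qquad t\mapsto\Tr(t^2)=\sum_j\|t\xi_j\|^2
\]
are weakly lower semicontinuous on the positive cone of $M_1$.

We also use the comparison theorem \cite[Theorem V.1.8]{Ta}: given projections $P,Q$ in a von Neumann algebra, there is a central projection $z$ with $zQ\precsim zP$ and $(1-z)P\precsim(1-z)Q$.

Lastly, if $u\in N$ and one of $x,y\in M$ lies in $N$ while the other lies in $\ker\E_N$, then $\E_B(xuy)=\E_B(\E_N(xuy))=0$. Hence, for all $x,y\in M$ and $u\in N$,
\begin{equation}\label{eq:center}
\E_B(xuy)-\E_B(\E_N(x)u\E_N(y))=\E_B\big((x-\E_N(x))\,u\,(y-\E_N(y))\big).
\end{equation}
So it is enough to verify \eqref{eq:def} for $x,y\in\ker\E_N$.

\section{Main result}

We begin with the statement. Its proof follows three short lemmas.

\begin{Theorem}[Fang, Gao and Smith]\label{thm:main}
For a triple $B\subseteq N\subseteq M$ of finite von Neumann algebras, the following are equivalent:
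\begin{itemize}
\item[\rm(i)] the relative weak asymptotic homomorphism property holds;
\item[\rm(ii)] whenever $x,x_1,\ldots,x_n\in M$ and $Bx\subseteq\sum_{i=1}^nx_iB$, we have $x\in N$;
\item[\rm(iii)] $\QN\subseteq N$.
\end{itemize}
\end{Theorem}

All three lemmas concern the set
\[
K=\text{the weakly closed convex hull of }\{ye_By^*:y\in(M)_1\},
\]
which is a weakly compact set of positive contractions in $M_1$.

\begin{Lemma}\label{lem:average}
If condition {\rm(i)} fails, then there is a nonzero $a\in K\cap B'$ with $e_Na=0$.
\end{Lemma}

\begin{proof}
There are contractions $y_1,\ldots,y_n\in\ker\E_N$ and $\delta>0$ such that
\begin{equation}\label{eq:delta}
\frac1{n^2}\sum_{i,j=1}^n\|\E_B(y_i^*uy_j)\|_2^2\geq\delta,\qquad u\in\U(B).
\end{equation}
Otherwise, for each finite set $F$ of contractions in $\ker\E_N$ and each $\varepsilon>0$, some $u_{F,\varepsilon}\in\U(B)$ would satisfy $\|\E_B(x^*u_{F,\varepsilon}y)\|_2<\varepsilon$ for $x,y\in F$, and this net would give (i) by \eqref{eq:center}.

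Put $d=\frac1n\sum_iy_ie_By_i^*$, and let $K_0\subseteq K$ be the weakly closed convex hull of $\{u^*du:u\in\U(B)\}$. Every $t\in K_0$ satisfies
\begin{equation}\label{eq:K0}
e_Nt=0,\qquad \frac1n\sum_{j=1}^n\langle ty_j\xi,y_j\xi\rangle\geq\delta.
\end{equation}
Indeed, these conditions are convex and weakly closed, so we need only consider $t=u^*du$. Then the first holds because $u^*y_iB\subseteq\ker\E_N$, and the second is \eqref{eq:delta}.

The lower semicontinuous function $t\mapsto\Tr(t^2)$ attains its minimum on the compact set $K_0$, and the minimum is finite since $\Tr(d^2)\leq\Tr(d)\leq1$. By the parallelogram law it is attained at only one point $a$. Conjugation by $u\in\U(B)$ preserves both $K_0$ and the function, so $a\in B'$. By \eqref{eq:K0}, $e_Na=0$ and $\|a\|\geq\delta$.
\end{proof}

The next lemma is what allows us to work with bounded operators throughout.

\begin{Lemma}\label{lem:hull}
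Every $a\in K$ has the following properties:
\begin{itemize}
\item[\rm(a)] $\Tr(za)\leq\Tr(ze_B)$ for each central projection $z\in M_1$;
\item[\rm(b)] $ase_B\in(M)_1e_B$ for each contraction $s\in M_1$.
\end{itemize}
In particular, $aM_1e_B\subseteq Me_B$.
\end{Lemma}

\begin{proof}
For fixed $z$ and $s$, each condition defines a convex weakly closed set of positive operators. For (a) this is lower semicontinuity, and for (b) it holds because $(M)_1e_B$ is convex and weakly compact. So we may assume that $a=ye_By^*$ with $y\in(M)_1$. Then
\[
\Tr(za)=\Tr(ze_By^*ye_Bz)\leq\Tr(ze_B).
\]
By \eqref{eq:corner}, $e_By^*se_B=be_B$ for a contraction $b\in B$, and so $ase_B=ybe_B\in(M)_1e_B$.
\end{proof}

\begin{Lemma}\label{lem:spectral}
Let $a\in K$, let $0<c\leq1$, and let $p$ be the spectral projection of $a$ for $[c,1]$. For any integer $k>1/c$, there are $x_1,\ldots,x_k\in M$ such that
\begin{equation}\label{eq:p}
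p=\sum_{i=1}^kx_ie_Bx_i^*.
\end{equation}
\end{Lemma}

\begin{proof}
In the matrix algebra $\mathbb{M}_k(M_1)$, whose center is that of $M_1$, compare the projections
\[
P=\operatorname{diag}(p,0,\ldots,0),\qquad Q=\operatorname{diag}(e_B,\ldots,e_B).
\]
We obtain a central projection $z\in M_1$ with $zQ\precsim zP$ and $(1-z)P\precsim(1-z)Q$. The first relation, the inequality $cp\leq a$, and Lemma \ref{lem:hull}(a) give
\[
k\Tr(ze_B)\leq\Tr(zp)\leq c^{-1}\Tr(za)\leq c^{-1}\Tr(ze_B).
\]
Since $k>c^{-1}$ and $\Tr(ze_B)\leq1$, all of these terms vanish. Thus $zp=0$, and the second relation gives $P\precsim Q$.

Choose a partial isometry $W$ with $WW^*=P$ and $W^*W\leq Q$. Then $W=PWQ$, so the entries $w_1,\ldots,w_k$ of its first row satisfy
\[
w_i=pw_ie_B,\qquad p=\sum_{i=1}^kw_iw_i^*.
\]
By functional calculus, $p=as$ for some $s\in M_1$. Hence $w_i=a(sw_i)e_B\in Me_B$ by Lemma \ref{lem:hull}(b). Writing $w_i=x_ie_B$ with $x_i\in M$ gives \eqref{eq:p}.
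\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (ii) and (iii) are the same by definition.

\medskip
\noindent(ii)$\Rightarrow$(i).\quad Suppose that (i) fails. Take $a$ from Lemma \ref{lem:average}, fix $0<c<\|a\|$, and let $p$ be the spectral projection of $a$ for $[c,1]$. Then $p\neq0$, $p\in B'$ and $e_Np=0$, and $p$ has the form \eqref{eq:p}. Choose $m\in M$ with $pm\xi\neq0$, and set
\[
x=\sum_{i=1}^kx_i\E_B(x_i^*m)\in M,
\]
so that $x\xi=pm\xi$. Then $x\neq0$ and $\E_N(x)=0$, whence $x\notin N$. For $b\in B$ we have
\[
bx\xi=p\,bm\xi=\sum_{i=1}^kx_i\E_B(x_i^*bm)\xi.
\]
As $\xi$ is separating for $M$, this gives $Bx\subseteq\sum_{i=1}^kx_iB$. Thus (ii) fails.

\medskip
\noindent(i)$\Rightarrow$(ii).\quad Let $\{u_\lambda\}$ satisfy \eqref{eq:def}, and suppose that $Bx\subseteq\sum_{i=1}^nx_iB$. The first coordinate maps the Banach space
\[
\Big\{(b,b_1,\ldots,b_n)\in B^{n+1}:bx=\sum_{i=1}^nx_ib_i\Big\}
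\]
onto $B$. By the open mapping theorem there is a constant $C$ such that, for every $\lambda$, we can write $u_\lambda^*x=\sum_ix_ib_{i,\lambda}$ with $b_{i,\lambda}\in B$ and $\|b_{i,\lambda}\|\leq C$. Put $y=x-\E_N(x)$. Then
\begin{align*}
\|y\|_2^2=\tau(y^*x)=\tau(y^*u_\lambda\,u_\lambda^*x)
&=\sum_{i=1}^n\tau\big(\E_B(y^*u_\lambda x_i)\,b_{i,\lambda}\big)\\
&\leq C\sum_{i=1}^n\|\E_B(y^*u_\lambda x_i)\|_2.
\end{align*}
Since $\E_N(y^*)=0$, the last expression tends to $0$ by \eqref{eq:def}. Therefore $y=0$, and $x\in N$.
\end{proof}

\section{Concluding remarks}

Because no central cut down was made, the proof bounds the number of generators in terms of $\delta$ alone.

\begin{Corollary}
Suppose that \eqref{eq:delta} holds for contractions $y_1,\ldots,y_n\in\ker\E_N$ and some $\delta>0$, and let $k>1/\delta$ be an integer. Then there are a nonzero $x\in\ker\E_N$ and $x_1,\ldots,x_k\in M$ with $Bx\subseteq\sum_{i=1}^kx_iB$.
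\end{Corollary}

\begin{proof}
The operator constructed in Lemma \ref{lem:average} has $\|a\|\geq\delta$. So in the proof of (ii)$\Rightarrow$(i) we may take $1/k<c<\delta$, and Lemma \ref{lem:spectral} applies with this $k$.
\end{proof}

Lemmas \ref{lem:hull} and \ref{lem:spectral} make no reference to the unitaries over which we average, so these may be taken from other groups.

\begin{Proposition}\label{prop:group}
Let $G$ be a subgroup of $\U(N)$ and let $A=G''$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] some net $\{u_\lambda\}$ in $G$ satisfies \eqref{eq:def};
\item[\rm(ii)] whenever $x,x_1,\ldots,x_n\in M$ and $Ax\subseteq\sum_{i=1}^nx_iB$, we have $x\in N$.
\end{itemize}
\end{Proposition}

\begin{proof}
The identity \eqref{eq:center} and the inclusion $u^*y_iB\subseteq\ker\E_N$ hold for all $u\in N$. Hence, if (i) fails, the proof of Lemma \ref{lem:average} with $G$ in place of $\U(B)$ gives a nonzero $a\in K\cap A'$ with $e_Na=0$. The proof of Theorem \ref{thm:main} now applies, with $b$ ranging over $A$ in the first half and with $A\times B^n$ in place of $B^{n+1}$ in the second.
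\end{proof}

When $G''=B$, Proposition \ref{prop:group} and Theorem \ref{thm:main} show that the net in \eqref{eq:def}, if it exists, can be chosen in $G$. This recovers \cite[Theorem 3.3]{BCCMSW}. When $N=B$ and $G=\U(A)$ for a subalgebra $A\subseteq B$, we obtain the characterization of weak mixing relative to $A$ due to Cameron, Fang and Mukherjee \cite{CFM}, with nets in place of sequences.

\end{document}
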